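\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{thmE}{Theorem E}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\renewcommand{\qedsymbol}{\bf q.e.d.}
\newcommand{\bc}{\mathbb C}
\newcommand{\La}{\Lambda}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}

\title{\bf David Homeomorphisms between Basilicas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Luo, Mj and Mukherjee conjectured that a geometrically finite Basilica can be carried onto another one by a David homeomorphism whenever some homeomorphism between them sends parabolic points of the ideal boundaries to parabolic points. We show that this is false for polynomials and true for Kleinian groups. For polynomials we find the exact criterion: the homeomorphism must also send cusps to cusps. The David maps are built by matching two induced dynamical systems and extending to the complementary components. It follows that the David hierarchy is transitive on polynomial Basilicas, and that it is not a partial order on Kleinian ones.
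\end{abstract}

\tableofcontents

\section{Introduction}

The Julia set of $z^2-1$ reappears, up to homeomorphism, in many parts of conformal dynamics. A {\em Basilica} is the image $\La$ of this set under a homeomorphism of the sphere. By a homeomorphism from $\La_1$ to $\La_2$ we always mean an orientation preserving homeomorphism of the sphere which maps $\La_1$ onto $\La_2$. All Basilicas have the following features:
\begin{enumerate}
\item One complementary component $U_\infty$, the {\em outer} one, has all of $\La$ as its boundary. The others, the {\em inner} components, are Jordan domains whose diameters tend to zero.
\item Two inner components touch in at most one point, called a {\em contact}. Each contact belongs to exactly two of them, the resulting graph is a tree, and contacts are dense in the boundary of every inner component. The other points of such a boundary are called {\em free}.
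\item The Riemann map of each component $U$ extends continuously to the unit circle, which we call the {\em circle of} $U$. A point of this circle which is sent to $x$ is an {\em access} to $x$. A contact has two inner and two outer accesses, and a free point has one of each. The set $\La$ is the quotient of the outer circle obtained by identifying the two accesses of each contact.
\end{enumerate}

We say that $\La$ is {\em polynomial} if it is the Julia set of a geometrically finite polynomial, and {\em Kleinian} if it is the limit set of a geometrically finite Kleinian group. The dynamics then acts on the circles of the components. An access is {\em parabolic} if it is eventually mapped to a parabolic periodic point of this action or, for a group, if it is fixed by an element acting parabolically on its circle. A point of $\La$ is {\em parabolic} if it has a parabolic access, and {\em ordinary} otherwise. An access to a parabolic point need not be parabolic. When it is not, the component reaches the point through a thin channel, and we call the access a {\em cusp}.

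\begin{definition}
A homeomorphism from $\La_1$ to $\La_2$ is {\em weakly type-preserving} if it sends parabolic accesses to parabolic accesses. It is {\em admissible} if in addition it sends cusps to cusps.
\end{definition}

A {\em David homeomorphism} is an orientation preserving homeomorphism $\phi$ of the sphere, of class $W^{1,1}_{loc}$, whose dilatation $K_\phi$ is such that $e^{pK_\phi}$ is integrable for some $p>0$. We write $\La_1\succeq\La_2$ if there is one from $\La_1$ to $\La_2$. David homeomorphisms are not closed under inversion or composition, so no formal property of this relation is evident.

Ha\"{\i}ssinsky \cite{Ha} used David maps to turn repelling points into parabolic ones, and Lyubich, Merenkov, Mukherjee and Ntalampekos \cite{LMMN} developed this into a general method. Recently Luo, Mj and Mukherjee \cite{LMM} proved that the fat Basilica $J(z^2-3/4)$ is quasiconformally equivalent to many Julia sets and limit sets, while infinitely many quasiconformal classes of Basilicas occur. (See also \cite{HL} for quasiconformal universality of limit sets.) They named $\succeq$ the {\em David hierarchy}, and showed that $J(z^2-1)\succeq\La$ for every geometrically finite Basilica $\La$. In \cite[\S1.2]{LMM} they conjectured that
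\begin{quote}
{\em $\La_1\succeq\La_2$ whenever there is a weakly type-preserving homeomorphism from $\La_1$ to $\La_2$,}
\end{quote}
and they expected $\succeq$ to be a partial order on quasiconformal classes. The theorem just quoted is the case in which $\La_1$ has no parabolic points. We prove the following.

\begin{thmA}
The conjecture is false. The Julia sets of $z^3+2iz^2$ and $z^2-3/4$ are Basilicas, and every homeomorphism from the first to the second is weakly type-preserving, but none is a David homeomorphism.
\end{thmA}

\begin{thmB}
Let $\La_1$ and $\La_2$ be polynomial Basilicas. Then $\La_1\succeq\La_2$ if and only if there is an admissible homeomorphism from $\La_1$ to $\La_2$.

{\bf Moreover}, the relation $\succeq$ is transitive on polynomial Basilicas.
\end{thmB}

\begin{thmC}
The conjecture is true when $\La_1$ is Kleinian and $\La_2$ is Kleinian or polynomial.
\end{thmC}

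\begin{thmD}
There are Kleinian Basilicas $\La_1$ and $\La_2$, not quasiconformally equivalent, such that $\La_1\succeq\La_2$ and $\La_2\succeq\La_1$.
\end{thmD}

Our construction shares its use of induced maps with the surgery by which Branner and Fagella \cite{BF} obtained homeomorphisms between limbs of the Mandelbrot set, and between the corresponding Julia sets. There, two polynomials which are not conjugate are replaced by first return maps, and these are conjugate on the Julia sets to a common third system. The return maps are discontinuous along certain rays. The defect is repaired in sectors around the rays, one quadrilateral at a time.

We also pass to induced maps with a common model, and the sectors at their discontinuities can be pictured as cut into quadrilaterals. Here the $n$-th quadrilateral may have to be distorted by a factor of about $n$. At an ordinary point the quadrilaterals shrink exponentially, and this is harmless. At a parabolic point they shrink like a power of $n$, and a David map can only afford a factor $\log n$. This dichotomy is behind both halves of Theorem B.

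The comparison of Basilicas through Markov partitions is the method of \cite{LMM}. The asymmetry between creating a single cusp and removing it is known in geometric function theory \cite{KT,IOZ}, and Theorem A is a dynamical instance of it. The conjecture is also stated in \cite{LMM} for other rational maps and other conformal systems, which we do not treat. Nor do we claim a converse to Theorem C.

Sect.~\ref{prelims} collects the results that we quote. In Sect.~\ref{patterns} we state Theorem E, which provides all the David maps of the paper. Sect.~\ref{dyn} describes a structure shared by polynomials and groups, and Sect.~\ref{surgery} uses it to prove Theorem E. Theorems A and B are proved in Sect.~\ref{cusps}, and Theorems C and D in Sect.~\ref{trees}.

\section{Preliminaries}\label{prelims}

We assume that $\infty\in U_\infty$ and that the Riemann map of $U_\infty$ sends $0$ to $\infty$. The length of an arc $L$ of a circle is $|L|$. The constants $c$, $C$, and those implicit in $\lesssim$ and $\asymp$, depend only on the Basilicas and the maps under discussion.

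\subsection{Polynomials and groups}\label{polgroups}

Let $\La$ be the Julia set of a geometrically finite polynomial $f$ of degree $d$. Thus every critical point in $\La$ is strictly preperiodic, and the others converge to attracting or parabolic cycles. The closure $P$ of the postcritical set meets $\La$ in a finite set, and it meets only finitely many Fatou components. The parabolic points of $\La$ are the iterated preimages of the parabolic cycles. On the outer circle $f$ acts as $z^d$, so no outer access is parabolic. On the circle of a periodic inner component the return map is a Blaschke product whose Julia set is the whole circle. We refer to \cite{Mi} for these facts and for the local theory of parabolic points.

Contacts have finite orbits. Indeed, the two components touching at a contact are eventually mapped either to distinct periodic components, which have finitely many contacts, or to the same component. In the second case the orbit meets a critical point.

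Now let $\La$ be the limit set of a geometrically finite group $G$. Passing to a subgroup of finite index, we assume $G$ torsion free. Then $G$ is a Bers boundary group, obtained by pinching a nonempty system of disjoint simple closed curves on the surface $\Sigma=U_\infty/G$ (see \cite{Ma} and \cite{LMM}). The orbits of inner components correspond to the pieces into which the curves cut $\Sigma$. The stabilizer $G_U$ of an inner component $U$ acts on it as a Fuchsian group of finite coarea. Its parabolic fixed points are of two kinds:
\begin{enumerate}
\item the contacts, which come from the pinched curves; here the inner accesses are parabolic and the outer ones are not;
\item the free parabolic points, which come from the punctures of $\Sigma$; here both accesses are parabolic.
\end{enumerate}
There are no other parabolic points, and each has an infinite cyclic stabilizer. Every such system of curves is realized by a group whose limit set is a Basilica.

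\begin{theorem}\label{remov}
A polynomial or Kleinian Basilica $\La$ has the following properties.
\begin{enumerate}
\item It is conformally removable: a homeomorphism of the sphere which is conformal outside $\La$ is a M\"obius map.
\item Its $\varepsilon$-neighborhood has area $O(\varepsilon^c)$ for some $c>0$.
\end{enumerate}
\end{theorem}

The first statement is \cite[Theorem C]{LMMN} for polynomials and is in \cite[\S1.1]{LMM} for groups. The second says that the upper box dimension is less than $2$. See \cite{PU} for polynomials and \cite{Su,SU} for groups.

\subsection{Tools}

David's theorem \cite{Da} states that every Beltrami coefficient with exponentially integrable dilatation is the coefficient of a David homeomorphism. We also use the modulus inequality of \cite{KO}. If $\phi$ is a David homeomorphism, and every curve of a family $\Gamma$ has length at least $1$ for the metric $\rho\,|dz|$, then
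\begin{equation}\label{modulus}
\operatorname{mod}\phi(\Gamma)\le\iint K_\phi\,\rho^2 .
\end{equation}

\begin{lemma}\label{david}
Let $\phi$ be a David homeomorphism, $E\subset\bc$ a bounded set and $x\in\bc$ a point with $\phi(x)\neq\infty$. Set $\rho_r(z)=1/\max(|z-x|,r)$. For small $r$:
\begin{enumerate}
\item $\iint_BK_\phi\lesssim r^2\log(1/r)$ for each disc $B$ of radius $r$ which meets $E$;
\item $\iint_EK_\phi\,\rho_r^2\lesssim\log^2(1/r)$;
\item $|\phi(z)-\phi(x)|\ge\exp(-C\log^2(1/r))$ when $|z-x|=r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part 1 is Jensen's inequality, and part 2 follows by summing over dyadic annuli. For part 3, take two segments of a fixed small length which start at $x$ and $z$ and point away from each other. Every curve joining them in a fixed disc about $x$ has $\rho_r$-length at least $c$. By (\ref{modulus}) the image family has modulus $O(\log^2(1/r))$. The images of the segments have diameters bounded below, so this modulus is at least $c\log(1/|\phi(z)-\phi(x)|)-C$.
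\end{proof}

Let $h$ be an increasing homeomorphism of $\mathbb R$ and $L$ an interval. We denote by $\varrho(L)\ge1$ the ratio of the lengths of the images of the two halves of $L$. The next estimate for the Beurling--Ahlfors extension is essentially that of Chen, Chen and He \cite{CCH} and Zakeri \cite{Za}. We need it in local form.

\begin{lemma}\label{BA}
The map $h$ extends to a homeomorphism $H$ of the closed upper half plane, which is a $C^1$ diffeomorphism in the interior and satisfies
\[
K_H(x+iy)\le32\,\sup\{\varrho(L)\mid L\subset[x-y,x+y],\ |L|\ge y\}.
\]
If $h$ commutes with $x\mapsto x+1$, so does $H$.
\end{lemma}

\begin{proof}
Take the Beurling--Ahlfors diffeomorphism
\[
H(x+iy)=\tfrac12\int_0^1\big[(1+i)h(x+ty)+(1-i)h(x-ty)\big]\,dt ,
\]
and call the supremum $\varrho$. By affine changes and a reflection, assume that $x=0$, $y=1$, $h(0)=0$, $h(1)=1$ and $b=-h(-1)\le1$. Put $a'=\int_0^1(1-h)$ and $b'=\int_{-1}^0(h+b)$. Differentiation gives
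\[
K_H+\frac1{K_H}=\frac{1+b^2+a'^2+b'^2}{b'+a'b}\le\frac4{b'+a'b}.
\]
If $h(1/2)\le1/2$ then $a'\ge1/4$, so $a'b\ge1/(4\varrho)$. Otherwise the interval $L=[-1,1/2]$ gives
$b'\ge\frac14\big(h(-\frac14)-h(-1)\big)\ge h(\frac12)/(4\varrho)\ge1/(8\varrho)$.
\end{proof}

\section{Patterns and Almost Admissible Maps}\label{patterns}

The {\em pattern} of a point on the boundary of an inner component records which of its accesses are parabolic. Thus a homeomorphism is admissible if and only if every parabolic point keeps its pattern. No condition is imposed at ordinary points. The obstruction of Sect.~\ref{cusps} leads to a slightly weaker notion.

\begin{definition}
A homeomorphism $h$ is {\em almost admissible} if
\begin{enumerate}
\item every parabolic contact keeps its pattern, and
\item for each inner component $U$ and each free parabolic point $x\in\partial U$, the point $h(x)$ is in the closure of the set of free points of $\partial h(U)$ with the same pattern as $x$.
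\end{enumerate}
\end{definition}

\begin{thmE}
Let each of $\La_1$ and $\La_2$ be a polynomial or Kleinian Basilica. If there is an almost admissible homeomorphism from $\La_1$ to $\La_2$, then there is an admissible David homeomorphism $\phi$ from $\La_1$ to $\La_2$.

{\bf Moreover}, $K_\phi(z)\lesssim\log\big(e+1/\dist(z,\La_1)\big)$.
\end{thmE}

\section{Dynamical Decompositions}\label{dyn}

\subsection{Tiles and limbs}

Let $U$ be an inner component and $x\in\partial U$ a contact. Removing $x$ splits the complement of $U_\infty$ in two. The closure of the part not containing $U$ is the {\em limb} of $U$ at $x$. Its {\em root} is $x$, and its {\em head} is the inner component in it which touches $x$.

A {\em tile} is a closed arc of $\partial U$ together with the limbs of $U$ at the interior points of the arc. The endpoints and interior points of a tile are those of the arc. A tile determines an {\em inner arc} on the circle of $U$ and an {\em outer arc} on the outer circle. A limb determines an outer arc. To {\em cut} a tile, or $\partial U$, at some points is to decompose it into smaller tiles and the limbs at those points.

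A {\em copy map} of a tile or limb is a homeomorphism onto another tile or limb, given by an element of $G$ or by a branch of some $f^{-n}$. The image is called a {\em copy}. Copy maps preserve parabolic accesses.

\begin{proposition}\label{structure}
Let $\La$ be polynomial or Kleinian and let $U_0$ be an inner component. There are finitely many {\em basic tiles}, divided into classes, and finitely many {\em basic limbs}, with the properties below. Copies of basic tiles are called {\em standard}.
\begin{enumerate}
\item Each basic tile is cut into finitely many standard tiles of its class, at least two. Copy maps transport this subdivision to all standard tiles, so it can be repeated. The diameters then tend to zero, and each basic tile contains, away from its endpoints, a piece which is a copy of any given basic tile of its class.
\item The boundary of each inner component $U$ is cut into finitely many standard tiles, at least two, all of one class. Call {\em vertices} the endpoints of these tiles and of their repeated subdivisions. All contacts and all parabolic points of $\partial U$ are vertices. No vertex is interior to infinitely many nested standard tiles.
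\item Every limb of $U_0$, and every limb contained in a basic tile or in a basic limb, is a copy of a basic limb.
\item Given a vertex $b\in\partial U$ and a side of $b$, there are a basic tile $T$ and copy maps $\delta:T\to T$ and $g$, such that $\delta^n(T)$ shrinks to an endpoint $b_0$ of $T$, and $g(T)$ ends at $b=g(b_0)$ on the given side.
\item Copy maps of a basic tile or limb act as analytic diffeomorphisms on its closed inner and outer arcs. Each compact subarc of the interior of these arcs has a complex neighborhood to which all copy maps extend univalently, commuting with reflection in the circle.
\end{enumerate}
\end{proposition}

\begin{proof}
{\em Polynomials.} Replace $f$ by an iterate which fixes all periodic inner components. For each fixed $U$ choose a finite forward invariant set $V_U\subset\partial U$ with at least two points. We ask that it contain $P\cap\partial U$, as well as the finitely many contacts whose limb meets $P$ or contains $U_0$. This is possible because these points have finite orbits. After a further iteration, the periodic points of $V_U$ are fixed, and $f^{-1}(V_U)$ meets every component of $\partial U\setminus V_U$.

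The basic tiles of the class of $U$ are obtained by cutting $\partial U$ at $V_U$. They avoid $P$ except at their endpoints, so every branch of $f^{-n}$ is a copy map on them. Cut any inner component at the preimages of the sets $V_U$. This gives 1 and 2, since the Blaschke product of $U$ eventually maps every arc over the whole circle. To see that a contact is a vertex, note that otherwise the outer arc of its limb would lie in that of a standard tile of depth $n$, and so have length at most $2\pi d^{-n}$, for every large $n$.

For 4, map $b$ forward to a fixed point $b_0$, and let $\delta$ be the branch of $f^{-1}$ which fixes $b_0$. For 5, the critical values of the maps induced between the discs lie in the image of $P$ and in its reflection. They accumulate on the circle only at a point of $V_U$.

Call a limb outward if it does not contain $U_0$. The limbs mentioned in 3 will all be outward. The basic limbs are the outward limbs which contain a critical point or a component of $f^{-1}(U_0)$. Critical points in $\La$ are contacts, so there are finitely many basic limbs. Any other outward limb lies in a closed sector between two external rays which is free of critical points. Hence $f$ maps it homeomorphically onto an outward limb, multiplying the length of its outer arc by $d$. This cannot go on forever, which proves 3.

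{\em Groups.} For one component $U$ in each orbit, lift an ideal triangulation of $U/G_U$ with vertices at the punctures. Each edge cuts $\partial U$ into two tiles. Representatives of the $G_U$-orbits of these tiles form a class of basic tiles. A tile is subdivided by the triangle adjacent to its edge. The vertices are the parabolic fixed points of $G_U$, and they are dense. Since $G_U$ is of the first kind, it can move any closed proper arc into any open arc. This gives 1 and 2. There are finitely many orbits of limbs, which gives 3. In 4, $\delta$ is a generator of the stabilizer of $b_0$. In 5, the maps are M\"obius.
\end{proof}

\subsection{Gauges}\label{gauges}

In each class choose a basic tile $T$ and a copy map $\delta$ of $T$ into itself, away from its endpoints. The tiles $\delta^n(T)$ shrink to a point $b_0$ which is not a vertex. Hence $b_0$ is free and ordinary. We call its copies {\em auxiliary points}. Every standard tile of the class has one in its interior. Part 4 of the proposition holds for auxiliary points too, with $b_0$ interior to $T$ and the same $\delta$ on both sides. Vertices and auxiliary points will be called {\em marked}.

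Let $a$ be an access to a marked point $b$. On each side of $a$, part 4 provides an analytic germ $\delta$ fixing an access to $b_0$. If $a$ is not parabolic, the germ has a multiplier $1/\lambda<1$, and we set
\[ u_n=\lambda^{-n}. \]
If $a$ is parabolic, the germ has the form $t\mapsto t+Ct^{k+1}+\cdots$, and we set
\[ u_n=(n+1)^{-1-1/k}. \]
In both cases $|\delta^n(L)|\asymp u_n$ for every nondegenerate compact arc $L$ of $T$ on that side of the fixed access. We call $(u_n)$ the {\em gauge} of $a$, and say that it is {\em geometric} in the first case.

The two sides of $a$ have the same gauge. This is clear at auxiliary points. At a vertex of a polynomial Basilica, both sides use the inverse of $f$ at the same fixed access. At a vertex of a Kleinian one, both use a generator of the stabilizer of $b$. Only finitely many gauges occur.

\section{Surgery: Proof of Theorem E}\label{surgery}

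\subsection{Idea of the Proof}

We cut $\La_1$ and $\La_2$ into corresponding tiles and limbs, taken up to copy maps from a finite list of models. The two copies of a model may be reached by quite different iterates or group elements. Returning each piece to its model defines two induced maps with the same Markov graph, and their conjugacy is a homeomorphism $\La_1\to\La_2$.

The induced maps are discontinuous at the cut points. We arrange that near such a point the $n$-th fundamental domain goes to the $n$-th fundamental domain, on all sides at once. The distortion in each sector can then be read from the two gauges. Finally we extend to the complementary components and use removability.

Throughout the section we apply Prop.~\ref{structure} to $\La_1$ with any component $U_0$, and to $\La_2$ with the image of $U_0$ under the given homeomorphism.

\subsection{Partners}

An {\em isomorphism} of limbs is a homeomorphism which sends root to root and preserves the orientation of every inner component. It makes sense to ask that it be almost admissible away from the root.

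Let $x_1$ and $x_2$ be marked points on inner components of $\La_1$ and $\La_2$. They are {\em partners} if
\begin{enumerate}
\item $x_1$ is ordinary or has the same pattern as $x_2$, and
\item either both are free, or both are contacts and there is an almost admissible isomorphism from the limb at $x_1$ to the limb at $x_2$.
\end{enumerate}
Two marked points have the same {\em type} if they have the same pattern, and either both are free or their limbs are isomorphic by a map preserving all patterns. Being partners depends only on the types.

The {\em interior types} of a class are the types of the marked points interior to its basic tiles. There are finitely many, and by Prop.~\ref{structure}(1) each of them occurs inside every standard tile of the class. Two classes, one for each Basilica, are {\em compatible} if every interior type of either has a partner among the interior types of the other.

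\begin{lemma}\label{compatible}
Let $h$ be an almost admissible homeomorphism of the Basilicas, or an almost admissible isomorphism of limbs, and let $U$ be an inner component in its domain. Then the classes of $U$ and $h(U)$ are compatible.
\end{lemma}

\begin{proof}
Cut both boundaries into standard tiles. All but finitely many marked points then have interior type. An interior type of contacts, on either side, occurs infinitely often. So one such contact corresponds under $h$ to a contact of interior type, and the two are partners.

A free parabolic interior type is dense in $\partial U$. By almost admissibility, free points with that pattern are dense in $\partial h(U)$, and one of them has interior type. Every other free type, on either side, has the auxiliary points as partners.
\end{proof}

\begin{lemma}\label{interleave}
There are finite sets $\mathcal L_1$, $\mathcal L_2$ of tiles, each contained in a basic tile and with marked endpoints, with the following property. Let $A_1$, $A_2$ be tiles which end at vertices and lie in basic tiles of compatible classes. Then they can be cut at the same finite number of points, so that corresponding cut points are partners and the resulting tiles are copies of members of $\mathcal L_1$, $\mathcal L_2$.
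\end{lemma}

\begin{proof}
Let $m$ bound the number of tiles in the subdivision of a basic tile. For each basic tile of $\La_i$ and each list of at most $m$ interior types, possibly empty, fix interior points with these types in this order. Let $\mathcal L_i$ consist of the tiles obtained by cutting at such a list of points.

Cut $A_i$ into $p_i$ standard tiles. Subdividing one of them increases $p_i$ by less than $m$, so we can arrange that $p_2\le p_1<p_2+m$. Let $x_j$ and $y_j$ be the cut points of $A_1$ and $A_2$. Merge the two lists in the order
\[
x_1,\ y_1,\ x_2,\ y_2,\ \ldots,\ x_{p_2-1},\ y_{p_2-1},\ x_{p_2},\ \ldots,\ x_{p_1-1}.
\]
Give each point a partner in the other Basilica, in the position dictated by this order. No standard tile receives more than $m$ new points, so we may use copies of the points fixed above.
\end{proof}

\subsection{Construction of the cells}

We define a finite set of {\em model pairs}, and a rule for cutting each pair into corresponding copies of model pairs. The models are:
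\begin{enumerate}
\item the pair $(\La_1,\La_2)$, with $U_0$ and its image as heads;
\item the pairs of basic limbs which have an almost admissible isomorphism;
\item the pairs in $\mathcal L_1\times\mathcal L_2$ whose classes are compatible;
\item finitely many further pairs of tiles, produced by the first rule.
\end{enumerate}

\medskip\noindent{\bf Rule for limbs, and for $(\La_1,\La_2)$.}
Fix an almost admissible map $h$ for the pair. Cut the boundaries of the two heads into standard tiles at finite sets $S_1$, $S_2$, each containing a contact, and containing the root if there is one.

A free point of $S_2$ has a dense set of partners, namely the auxiliary points. So has an ordinary free point of $S_1$. Let $x\in S_1$ be free and parabolic. If the second head has infinitely many free points with the pattern of $x$, one of them has interior type, and the partners of $x$ are dense. Otherwise $h(x)$ is a partner of $x$, by almost admissibility.

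Match by means of $h$ all contacts of $S_1$ and $S_2$, and all points of $S_1$ whose partners are not dense. Then take the unmatched points of $S_1$ and $S_2$ one at a time, and give each a partner in the gap dictated by the cyclic order. Cut at all the matched points.

The limbs cut off at contacts other than the root are copies of pairs of the second kind. Each of the resulting tiles lies in a standard tile. We carry it back into a basic tile, and add the pairs so obtained to the list of models. Their classes are compatible by Lemma \ref{compatible}.

\medskip\noindent{\bf Rule for tiles.}
Let $(A_1,A_2)$ be a model pair of tiles, and let $b_1,b_2$ be corresponding endpoints. Take $T_i,\delta_i,g_i$ for $b_i$ as in Prop.~\ref{structure}(4). Replacing $g_i$ by $g_i\delta_i^k$, we may assume that it maps the relevant side of $T_i$ into a small part of $A_i$.

On the relevant sides choose contacts $y_i$, interior to $T_i$, which are partners. Let $D^i$ be the tile between $y_i$ and $\delta_i(y_i)$. Cut $(D^1,D^2)$ by Lemma \ref{interleave}, and transport this decomposition to
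\[
\big(g_1\delta_1^n(D^1),\ g_2\delta_2^n(D^2)\big),\qquad n\ge1 .
\]
Do the same at the other endpoints. What remains is a pair of tiles ending at contacts, which we cut by Lemma \ref{interleave}. In this way $A_1$ and $A_2$ are cut into corresponding bi-infinite sequences of tiles and limbs, all copies of model pairs.

\medskip
Start with $(\La_1,\La_2)$ and apply the rules repeatedly, composing the copy maps. The tiles and limbs which appear are the {\em cells}. They come in pairs, each cell has a specified copy map from its model, and the pieces into which it is cut are its {\em children}. Corresponding cut points are partners.

Each child of a tile cell lies in a standard tile, or is a limb, away from the endpoints of its parent. By Prop.~\ref{structure}(2), every vertex of a head eventually becomes a cut point. It follows that every inner component is a head, and that every contact and every parabolic point is a cut point.

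Let $a$ be an access to a cut point. On each side of $a$ there is exactly one tile cell which ends at $a$. If $\gamma$ is its copy map, we let $D_n$ be the tile $\gamma g\delta^n(D)$ together with the limb at its far end, for $n\ge1$. We let $D_0$ be the rest of the cell. These are the {\em domains} at $a$. We write $N_n(a)$ for the arc formed by $a$ and the domains of index at least $n$ on both sides.

\subsection{Bounded geometry}

Fix Riemann maps for the heads of the models. Transport them by the copy maps of limb cells to all inner components.

\begin{lemma}\label{distortion}
\begin{enumerate}
\item The copy maps of the cells have uniformly bounded distortion on the closed inner and outer arcs of the models.
\item The two tile cells ending at an access $a$ have comparable lengths on the circle of $a$. If $\ell$ is either length, then $|D_n|\asymp u_n\ell$. A child contained in some $D_n$, $n\ge1$, is comparable in length to $D_n$. Every other child is comparable to its parent.
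\end{enumerate}
\end{lemma}

\begin{proof}
Every cell lies in one of the first generation on its circle, and so omits an arc of definite length. By Prop.~\ref{structure}(5) and the Koebe theorem, copy maps with images in such a cell have uniformly bounded distortion on compact subarcs of the open arcs.

The copy map of a child has the form $\gamma\gamma_0$ or $(\gamma g\delta^n)\gamma_0$. Here $\gamma$ is the copy map of the parent, and $\gamma_0$ belongs to a finite set of maps which are analytic on closed arcs. The image of $\gamma_0$ is a compact subarc as above, except when the child is the first or last tile of a limb. In that case, on the outer circle, we use the bound already obtained for the limb itself. On the circle of the head such a tile is of the first generation. This proves 1.

Part 2 follows from part 1, the finiteness of the set of models and the definition of the gauge. At an outer access to a contact, both tile cells are comparable to the limb at that contact.
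\end{proof}

In particular, the lengths of nested cells tend to zero geometrically. So the correspondence of cells defines an orientation preserving homeomorphism between the outer circles. It matches the pairs of accesses to contacts, and therefore descends to a homeomorphism $\phi:\La_1\to\La_2$. We also write $\phi$ for the maps between the circles of corresponding components. All parabolic points are cut points, so $\phi$ is admissible.

On each cell, $\phi$ is one of finitely many homeomorphisms, composed on both sides with maps of bounded distortion. By compactness, and by Lemma \ref{distortion}(2), we have:
\begin{itemize}
\item[$(*)$] for each $\varepsilon>0$ there is $\varepsilon'>0$ such that an arc which fills a fraction at least $\varepsilon$ of a circle, cell or domain has an image which fills a fraction at least $\varepsilon'$ of the corresponding one.
\end{itemize}

\begin{lemma}\label{anchor}
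Let $L$ be an arc of one of the circles. One of the following holds:
\begin{enumerate}
\item $L$ fills a definite fraction of the circle, or of a limb cell containing it;
\item there are an access $a$ to a cut point and $n\ge0$ such that $L\subset N_n(a)$, $L$ meets a domain of index $n$, and $L$ contains a tile cell whose length is comparable to that of this domain.
\end{enumerate}
If the circle is an inner one, the comparison in 2 also holds for outer lengths.
\end{lemma}

\begin{proof}
Let $X$ be the smallest cell containing $L$, or the whole circle if there is none. The interior of $L$ contains an access $a'$ at which $X$ is cut. Let $Q^\pm$ be the tile cells ending at $a'$.

Suppose $L\subset Q^-\cup Q^+$. Take $a=a'$, and let $n$ be the least index met by $L$. Then $L$ contains a domain of index $n+1$, and 2 holds.

Otherwise $L$ contains one of the $Q^\pm$, say $Q$. If $X$ is a limb or the circle, then 1 holds. If $X$ is a tile, then $Q$ lies in a domain $D_j$ at one of its ends $a$, and is comparable to $D_j$. Let $n$ be the least index met by $L$ at $a$. If $n\ge j-1$ we use $Q$, and if not we use a child contained in $D_{n+1}\subset L$.
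\end{proof}

\begin{lemma}\label{euclid}
Let $a$ be an access to an ordinary cut point. The image of $N_n(a)$ in the plane has diameter at most $Ce^{-cn}$.
\end{lemma}

\begin{proof}
Each half of this set lies in $\gamma g\delta^n(T)$ when $n\ge1$. The fixed point $b_0$ of $\delta$ is not parabolic, so $\diam\delta^n(T)\le Ce^{-cn}$. It suffices to show that the maps $\gamma g$ are uniformly H\"older at $b_0$.

For a polynomial they are branches of $f^{-k}$. Take a disc $B$ about $b_0$ containing no other point of $P$. The components of $f^{-k}(B)$ are uniformly bounded, and are ramified only over $b_0$. Their degrees are bounded, because an orbit in $\La$ meets each critical point at most once. So each branch is a bounded holomorphic function of $(z-b_0)^{1/j}$, with $j$ bounded, and the Schwarz lemma applies.

For a group, the endpoint $b=g(b_0)$ of the model is auxiliary, and so has a single outer access. The automorphism of the outer disc induced by $\gamma$ has bounded distortion on the closed outer arc of the model. Hence the preimage of $0$ stays away from this arc, and so does the preimage of a fixed neighborhood of $0$. Consequently $\gamma$ is uniformly bounded on a fixed disc about $b$, and the Schwarz lemma applies again.
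\end{proof}

\subsection{Distortion in the sectors}

\begin{proposition}\label{ratio}
Let $\psi$ be the Riemann map of a complementary component of $\La_1$, and let $L$ be an arc of its circle. Then the ratio $\varrho(L)$ of the map $\phi$ satisfies
\[
\varrho(L)\lesssim\log\big(e+1/\diam\psi(L)\big).
\]
\end{proposition}

\begin{proof}
In the first case of Lemma \ref{anchor}, $\varrho(L)$ is bounded by $(*)$. Assume the second case. Let $(u_j)$ and $(v_j)$ be the gauges of $a$ and $\phi(a)$. Rescale so that the domains of index $j$ have lengths $\asymp u_j$ and $\asymp v_j$. Then $|L|\gtrsim u_n$. Let $I$ be either half of $L$.

Suppose $(u_j)$ is geometric. The domains of index greater than $n+C$ cover less than half of $I$. So $I$ fills a definite fraction of a domain whose index is between $n$ and $n+C$. By $(*)$,
\[
v_n\lesssim|\phi(I)|\lesssim\sum_{j\ge n}v_j .
\]
If $(v_j)$ is geometric, $\varrho(L)$ is bounded. If not, then $\varrho(L)\lesssim n+1$. In that case $a$ is not parabolic and $\phi(a)$ is. Since $\phi$ is admissible, $a$ is an access to an ordinary point. Lemma \ref{euclid} gives $\diam\psi(L)\le Ce^{-cn}$, and the estimate follows.

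Suppose $(u_j)$ is not geometric. Then $a$ is parabolic, hence so is $\phi(a)$, and both gauges are powers of $j+1$. By $(*)$, an arc of length $s\gtrsim u_n$ covered by domains with indices between $n$ and $C(n+1)$ has an image of length $\asymp sv_n/u_n$. This bounds $\varrho(L)$ if $L$ meets no index greater than $2(n+1)$. Otherwise $|L|\asymp(n+1)u_n$, and for suitable $C$ the domains of index greater than $C(n+1)$ cover less than half of $I$. Then
\[
(n+1)v_n\lesssim|\phi(I)|\lesssim\sum_{j\ge n}v_j\asymp(n+1)v_n ,
\]
and $\varrho(L)$ is again bounded.
\end{proof}

\subsection{Conclusion of the proof}

Lift each circle map to $\mathbb R$ by $t\mapsto e^{2\pi it}$, extend it by Lemma \ref{BA}, and project the extension to the disc. This extends $\phi$ to all complementary components. The diameters of the components tend to zero in both Basilicas, so the result is a homeomorphism of the sphere.

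Let $z=\psi(e^{2\pi i(x+iy)})$. Only finitely many different circle maps occur, so $K_\phi(z)$ is bounded for $y\ge1/4$. For smaller $y$, each arc $L$ in Lemma \ref{BA} has harmonic measure at least $c$ as seen from $z$. Beurling's projection theorem then gives $\dist(z,\La_1)\lesssim\diam\psi(L)$. Therefore, by Prop.~\ref{ratio},
\[
K_\phi(z)\lesssim\log\big(e+1/\dist(z,\La_1)\big).
\]
By Theorem \ref{remov}(2), $\La_1$ has area zero and $e^{pK_\phi}$ is integrable for small $p$.

It remains to check the Sobolev regularity across $\La_1$. By David's theorem there is a David homeomorphism $\chi$ with the same Beltrami coefficient as $\phi$. Outside $\La_1$ both maps are locally quasiconformal. So $\chi\circ\phi^{-1}$ is conformal outside $\La_2$, and by Theorem \ref{remov}(1) it is a M\"obius map. Hence $\phi$ is a David homeomorphism, and Theorem E is proved.

\section{Cusps: Proof of Theorems A and B}\label{cusps}

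In this section $\La_1$ and $\La_2$ are polynomial, and $\phi$ is any David homeomorphism from the first to the second. We show that $\phi$ is almost admissible.

\subsection{The depth of an access}

Let $x\in\La_1$ be parabolic. The boundaries of the inner components leave $x$ along two or four arcs, which we call {\em arms}. Each access to $x$ lies between two arms. With the notation of Prop.~\ref{structure}(4), choose on each arm a sequence of free points $z_n=g\delta^n(z)$, where $g$ is a branch of the same iterate for all arms. These points converge to $x$ along repelling directions. Fatou coordinates give $|z_n-x|\asymp n^{-\kappa}$ for some $\kappa>0$.

For an access $a$ to $x$, let $G_n$ be the arc of its circle which contains $a$ and is bounded by the points $z_n$ of the two adjacent arms. For $i<j$, let $e_a(i,j)$ be the extremal distance, in the image component, between $\phi(G_j)$ and the complement of $\phi(G_i)$. Fix a large $n_0$.

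\begin{lemma}\label{depth}
\begin{enumerate}
\item If $a$ is a cusp, then $e_a(i,j)\gtrsim(j-i)/\log j$ for $n_0\le i<j$.
\item If $a$ is parabolic, then $e_a(n_0,j)\lesssim\log^2j$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. In the disc, $\delta$ is a contraction near the fixed access. Take a small crosscut $\sigma$ around this access, joining points of the two chosen sequences and disjoint from $\delta(\sigma)$. Let $Q$ be the quadrilateral between $\sigma$ and $\delta(\sigma)$. In the plane, the compact sets $\delta^n(\overline Q)$ tend to $b_0$ without containing it, so they end up in a repelling petal. There $\delta$ is a translation in a Fatou coordinate.

It follows that, after a shift of the index, the quadrilaterals $Q_n=g\delta^n(Q)$ have diameter $\asymp n^{-\kappa-1}$, and that their two bounding crosscuts are at a distance comparable to this diameter. Apply (\ref{modulus}) with a constant metric on $Q_n$, and then Lemma \ref{david}(1). The curves joining the two crosscuts of $\phi(Q_n)$ have modulus $O(\log n)$, that is, extremal length at least $c/\log n$. The series law concludes.

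2. The component $U$ containing the access is inner, and it contains a sector of definite angle with vertex $x$. Continue the bisector of this sector to a crosscut $\alpha$ of $U$ which ends outside $G_{n_0}$.

The number $e_a(n_0,j)$ is the modulus of the image of the family of curves in $U$ which join the two components of $G_{n_0}\setminus G_j$. Each such curve crosses $\alpha$. It also has an endpoint $w$ with $|w-x|\gtrsim r=j^{-\kappa}$ and $\dist(w,\alpha)\gtrsim|w-x|$. Its $\rho_r$-length is therefore at least $c$. Now apply (\ref{modulus}) and Lemma \ref{david}(2).
\end{proof}

When an arc shrinks to an interior point of a fixed arc, the extremal distance is read from its length. Thus
\begin{equation}\label{lengthdepth}
e_a(n_0,j)=\frac1\pi\log\frac1{|\phi(G_j)|}+O(1).
\end{equation}

\subsection{Contacts}

\begin{proposition}\label{contacts}
Every parabolic contact keeps its pattern under $\phi$.
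\end{proposition}

\begin{proof}
Let $x$ be such a contact. Then $x'=\phi(x)$ is a contact, and so a vertex. Number the fundamental domains along each arm at $x'$. For an access $a$ to $x$, the points $z_j$ of the two adjacent arms are mapped into domains with two indices. Let $\mu_j$ be the smaller one. By (\ref{lengthdepth}) and Sect.~\ref{gauges},
\[
e_a(n_0,j)\asymp
\begin{cases}
\mu_j&\text{if $\phi(a)$ is not parabolic,}\\
\log\mu_j&\text{if $\phi(a)$ is parabolic.}
\end{cases}
\]
On both arms, $|\phi(z_j)-x'|$ is at most $Ce^{-c\mu_j}$ if $x'$ is ordinary, and at most $C\mu_j^{-c}$ if $x'$ is parabolic. So unless $\phi(a)$ is a cusp,
\[
|\phi(z_j)-x'|\le C\exp\big(-c\,e_a(n_0,j)\big).
\]
On the other hand, Lemma \ref{david}(3) gives $|\phi(z_j)-x'|\ge\exp(-C\log^2j)$. If $a$ is a cusp, these two bounds are incompatible with Lemma \ref{depth}(1). Hence cusps at $x$ go to cusps.

The two outer accesses to $x$ are cusps, and each arm is adjacent to one of them. Therefore $x'$ is parabolic, and on all four arms $\phi(z_j)$ has index at least $cj/\log j$. If a parabolic access $a$ were sent to a cusp, we would get $e_a(n_0,j)\gtrsim j/\log j$. This contradicts Lemma \ref{depth}(2).
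\end{proof}

\subsection{Free points}

The image of a free point is not known to be preperiodic, so we argue differently. For an arc $G$ of the boundary of an inner component, write $|G|$ and $\|G\|$ for the inner and outer lengths of its tile.

\begin{lemma}\label{nested}
Let $U$ be an inner component of a polynomial Basilica. Let $G^1\supset G^2\supset\cdots$ be arcs of $\partial U$ with free endpoints, shrinking to a free point and containing no free parabolic point. Suppose that both components of $G^{i}\setminus G^{i+1}$ have outer length at least $A_i\|G^{i+1}\|$, where $A_i\to\infty$. Then $|G^i|$ tends to zero exponentially.
\end{lemma}

\begin{proof}
Construct the cells of Sect.~\ref{surgery} for the identity map of the Basilica, with $U_0=U$. For large $i$, put $G=G^{i+2}$, $G'=G^{i+1}$ and $G''=G^i$. We show that $|G|\le\theta|G''|$ for a fixed $\theta<1$.

Apply Lemma \ref{anchor} to $G$ on the circle of $U$. Since $G$ is small, we obtain a cut point $b$ and an index $n$. Write $N_k$ for the arcs $N_k(a)$ at the inner access to $b$. Then $G\subset N_n$, and $\|G\|$ is at least a constant times the outer length of a domain of index $n$. The outer gauges are geometric, and they are the same on the two sides of $b$. So each half of $N_n$ has outer length $O(\|G\|)$, and the same holds for $N_{n-1}$ if $n\ge1$. As $A_{i+1}$ is large, $b$ is interior to $G'$. Hence $b$ is a contact or an ordinary free point.

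Suppose $b$ is free and $n\ge1$. Then $G'\supset N_{n-1}$. The inner gauge is geometric, so $|G|\le|N_n|\le\theta|N_{n-1}|\le\theta|G''|$.

In the remaining cases $\|G'\|\gtrsim\|N_0\|$. This is clear if $n=0$. If $b$ is a contact, it holds because the tile of $G'$ contains the limb at $b$. Let $N$ be the union of $N_0$ and the tile cell adjacent to one of its ends. By Lemma \ref{distortion}(2), $\|N\|\asymp\|N_0\|$ and $|N_0|\le\theta|N|$. As $A_i$ is large, $G''\supset N$. So again $|G|\le\theta|G''|$.
\end{proof}

\begin{proposition}\label{almost}
The homeomorphism $\phi$ is almost admissible.
\end{proposition}

\begin{proof}
By Prop.~\ref{contacts} we need only consider a free parabolic point $x\in\partial U$. Its inner access $a$ is parabolic and its outer access $a'$ is a cusp. All free parabolic points of polynomial Basilicas have this pattern.

Suppose $\phi(x)$ is not in the closure of the free parabolic points of $\partial\phi(U)$. For large $i$, let $G^i$ be the image of the arc of $\partial U$ around $x$ which is bounded by the two points $z_{i^2}$. By Lemma \ref{depth}(1),
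\[
e_{a'}\big(i^2,(i+1)^2\big)\gtrsim i/\log i\longrightarrow\infty .
\]
So the arcs $G^i$ satisfy the hypotheses of Lemma \ref{nested}. That lemma and (\ref{lengthdepth}) give $e_a(n_0,i^2)\gtrsim i$, which contradicts Lemma \ref{depth}(2).
\end{proof}

\subsection{Proof of Theorem B}

An admissible homeomorphism is almost admissible, so by Theorem E its existence implies $\La_1\succeq\La_2$. Conversely, a David homeomorphism is almost admissible by Prop.~\ref{almost}, and Theorem E replaces it by an admissible one. A composition of admissible homeomorphisms is admissible, and transitivity follows. \qed

\subsection{Proof of Theorem A}

The Julia set of $z^3+2iz^2$ is a Basilica \cite[\S1.3]{LMM}. The substitution $z=-iw$ conjugates this polynomial to
\[
f(w)=2w^2-w^3=w-w(w-1)^2 .
\]
The critical point $0$ is fixed, and the interval $[0,1)$ lies in its immediate basin $V$. The point $1$ is parabolic with a single petal, whose immediate basin $U$ contains the other critical point $4/3$. Thus $1$ is a contact. The access from $U$ is parabolic. The access from $V$ is a cusp, because $f$ acts on the circle of $V$ as $z^2$.

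There are no critical points in the Julia set. So all parabolic points are contacts, and all parabolic accesses are inner accesses to contacts. For $z^2-3/4$, every contact is a preimage of the parabolic point $-1/2$, and both of its inner accesses are parabolic. A homeomorphism sends contacts to contacts, so it is weakly type-preserving. But it sends the cusp of $V$ at $1$ to a parabolic access. By Prop.~\ref{contacts} it is not a David homeomorphism. \qed

\section{Colored Trees: Proof of Theorems C and D}\label{trees}

\subsection{Proof of Theorem C}

By Sect.~\ref{polgroups}, the only cusps of a Kleinian Basilica are the outer accesses to contacts. A weakly type-preserving homeomorphism sends such a contact to a parabolic contact of $\La_2$. The outer accesses to the latter are cusps, whether $\La_2$ is Kleinian or polynomial. So the homeomorphism is admissible, and Theorem E applies. \qed

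\subsection{Proof of Theorem D}

Color an inner component of a Kleinian Basilica white if its boundary has free parabolic points, and black otherwise. On a white component these points are dense. Therefore a homeomorphism between Kleinian Basilicas which sends white components to white components is almost admissible. On the other hand, it is shown in \cite[\S1.2]{LMM} that a quasiconformal equivalence induces a color preserving isomorphism of the contact trees.

Let $\Gamma$ be a finite tree with black and white vertices and at least one edge. For each vertex take a torus with one hole for each adjacent edge, and with one puncture if the vertex is white. Glue these surfaces according to $\Gamma$, and pinch the gluing curves. We obtain a Kleinian Basilica $\La(\Gamma)$ whose contact tree maps onto $\Gamma$, preserving colors. If a component lies over $s$, then its neighbors lie over the neighbors of $s$. Those over any given neighbor of $s$ touch it in a dense set.

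Call a nonempty relation $R$ between the vertices of $\Gamma$ and $\Gamma'$ {\em monotone} if, for each $(s,s')\in R$:
\begin{enumerate}
\item $s'$ is white whenever $s$ is white;
\item every neighbor of $s$ is related to a neighbor of $s'$, and every neighbor of $s'$ is related to a neighbor of $s$.
\end{enumerate}
This is a one-sided form of the bisimilarity of colored graphs used in \cite{BN}.

A monotone relation implies $\La(\Gamma)\succeq\La(\Gamma')$. Indeed, start with two related components. By Cantor's back and forth argument their contacts can be matched, in cyclic order, so that corresponding neighbors are related. Repeat this on each pair of neighbors, keeping the contact already matched. The result is an order preserving bijection between dense subsets of the outer circles, which respects contacts. It induces a homeomorphism sending white components to white components, and Theorem E applies.

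Now let $\Gamma_1$ be the path with consecutive vertices $a,u,y,v,w$, where only $w$ is white. Let $\Gamma_2$ be obtained from it by adding a black neighbor $x$ of $y$, and two further neighbors of $x$: a black one $a'$ and a white one $w'$. Write $\Delta$ for the identity relation on the vertices of $\Gamma_1$. By inspection, the relations
\[
\Delta\cup\{(u,x),(a,a'),(a,w')\}\qquad\text{and}\qquad\Delta\cup\{(x,v),(a',w),(w',w)\}
\]
are monotone, the first from $\Gamma_1$ to $\Gamma_2$ and the second from $\Gamma_2$ to $\Gamma_1$. Hence each of $\La(\Gamma_1)$ and $\La(\Gamma_2)$ is a David image of the other.

In $\La(\Gamma_2)$, a component over $a'$ is black, and each of its neighbors has a white neighbor. In $\La(\Gamma_1)$, only the components over $v$ have a white neighbor. A component all of whose neighbors lie over $v$ must lie over $w$, and so is white. Thus the colored contact trees are not isomorphic, and the two Basilicas are not quasiconformally equivalent. \qed

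\end{document}
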